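# Minimax optimal submatrix and subtensor detection: exact constants at all error levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a $d_1\times\dots\times d_K$ array in standard Gaussian noise and test whether its mean is zero or is at least $\mu$ on an unknown $s_1\times\dots\times s_K$ box. For matrices and a fixed risk, Knight and Chhor found the smallest detectable $\mu$ up to constants depending on that risk. We determine it up to a factor $1+o(1)$, for every order and shape, and uniformly over the two error probabilities $\alpha$ and $\beta$. These may be fixed or may vanish at arbitrary, unrelated speeds. The only configurations excluded are those in which some side has $s_k\asymp d_k\asymp\log(1/\alpha\beta)$. In particular, all sparse boxes are covered, and for them the formula is elementary. We also prove finite-sample bounds with no condition on the dimensions. They give the rate at all error levels, and the exact constant whenever $\log(1/\beta)\ll\log(1/\alpha)$.

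## 1 Introduction

Detecting an elevated submatrix is a basic example of testing against a structured alternative. Its minimax theory began with Butucea and Ingster (2013), who treated sparse submatrices with comparable sides. Knight and Chhor (2026) removed all conditions on the shape, but obtained the separation only up to constants and only at a fixed risk. We ask how much signal is needed, constant included, to achieve any prescribed pair of error probabilities.

We observe
$$\mathbf Y=\mathbf X+\mathbf E\in\mathbb R^{d_1\times\dots\times d_K},$$
where $\mathbf E$ has i.i.d. $N(0,1)$ entries. Matrices correspond to $K=2$. A *box* is a product $S_1\times\dots\times S_K$ with $S_k\subset[d_k]$ and $|S_k|=s_k\ge1$. Let $\Theta(\mu)$ be the set of arrays that are at least $\mu$ on some box and zero elsewhere. We test $H_0:\mathbf X=0$ against $H_1:\mathbf X\in\Theta(\mu)$.

**Definition 1.** The pair $(\alpha,\beta)$ is *attainable* at $\mu$ if some test $\Delta$ satisfies
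$$\mathbb P_0(\Delta=1)\le\alpha,\qquad \sup_{\mathbf X\in\Theta(\mu)}\mathbb P_{\mathbf X}(\Delta=0)\le\beta .$$
The infimum of such $\mu$ is denoted by $\mu^*(\alpha,\beta)$.

**Definition 2.** The *minimax risk* $\mathcal R^*(\mu)$ is the infimum over tests of the sum of these two errors. We set $\mu^*(\eta)=\inf\{\mu:\mathcal R^*(\mu)<\eta\}$.

### 1.1 Prior work

For $K=2$ and fixed $\eta$, Knight and Chhor (2026, Theorem 1) proved that
$$\mu^*(\eta)^2\asymp(\psi_{12}+\psi_{21})\wedge\phi_{12}\wedge\phi_{21},\tag{1}$$
where
$$\psi_{12}=\frac1{s_1}\log\Big(1+\frac{d_2}{s_2^2}\log\Big(e\binom{d_1}{s_1}\Big)\Big),\qquad \phi_{12}=\frac{d_1}{s_1^2}\log\Big(1+\frac{d_2}{s_2^2}\Big),$$
and the other two terms are defined by symmetry. Zheng and Wang (2026) obtained rates up to constants in every fixed order, with adaptation to the shape. They also found the risk in a critical window for small blocks.

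Sharp boundaries for sparse, balanced boxes are due to Butucea and Ingster (2013) and Luo and Zhang (2022). Goswami and Mukherjee (2026) found the exponential decay of the risk above the boundary, for comparable sides that are polynomial in the dimensions. For vectors, the sharp boundary is due to Ingster (1997) and Donoho and Jin (2004), and Mukherjee and Sen (2020) study risk exponents. Chan and Walther (2015) combine a scan with sparse mixture detection.

Our variational formula has the form of the replica-symmetric formula for tensor estimation. That formula was proved for proportionally growing dimensions by Barbier, Macris and Miolane (2017) and Chen, Mourrat and Xia (2022), and for certain sparse matrices by Barbier, Macris and Rush (2020). We borrow the Gaussian side channels of these works, and the use of joint convexity from Chen, Mourrat and Xia.

### 1.2 Our contributions

1. Theorem 1 replaces (1) by an equivalence with the exact constant, in every order and uniformly in $(\alpha,\beta)$. It describes both the detection boundary and the trade-off between the two error exponents above it, with no balance condition.
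2. Theorem 2 holds for all dimensions and sparsities. It makes the dependence on the error levels explicit and gives finite-sample bounds with constants $1\pm\varepsilon$.
3. The proofs avoid a case analysis of the second moment. They rest on a dimension-free formula for the Kullback–Leibler divergence, an inequality that trades one error for the other, and a converse to the Bonferroni bound.

Section 2 states the results, Section 3 describes the tests, and Section 4 makes comparisons. The proofs are in the supplement.

### 1.3 Notation

We call $k\in[K]$ a *mode* and put
$$p_k=\frac{s_k}{d_k},\qquad m_k=\frac{s_k^2}{d_k},\qquad \ell_k=\log\frac{d_k}{s_k},\qquad H_k=\log\binom{d_k}{s_k}\in[s_k\ell_k,\ s_k(\ell_k+1)].$$
For $I\subset[K]$, let $H_I=\sum_{k\in I}H_k$ and $N_I=\prod_{k\in I}s_k$. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $z(\alpha)=\Phi^{-1}(1-\alpha)$. The letter $Z$ denotes a standard Gaussian variable or array. We write $a\sim b$ when $a/b\to1$. The constants $c,C$ may change from line to line.

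## 2 Main result

For each mode, define a scalar divergence and its conjugate by
$$\Psi_k(\gamma)=d_k\,\mathrm{KL}\big((1-p_k)N(0,1)+p_kN(\sqrt\gamma,1)\,\big\|\,N(0,1)\big),\qquad J_k(q)=\sup_{\gamma\ge0}\Big\{\frac{\gamma q}2-\Psi_k(\gamma)\Big\}.$$
For $U\subset[K]$ and $x>0$, let
$$\Lambda_U(x)=\min_{q_k\in[m_k,s_k],\,k\in U}\ \frac{2\big(x+\sum_{k\in U}J_k(q_k)\big)}{\prod_{k\in U}q_k},\qquad \Lambda=\Lambda_{[K]} .\tag{2}$$
Thus $\Lambda_\emptyset(x)=2x$. Each $\Lambda_U$ is increasing, and $\Lambda_U(ax)\le a\Lambda_U(x)$ for $a\ge1$.

**Theorem 1.** Fix $K\ge1$, $\alpha_0<1/2$ and $\varepsilon>0$. There is $T=T(K,\alpha_0,\varepsilon)$ with the following property. Let $\alpha,\beta\in(0,\alpha_0]$ and $M=\log(1/\alpha\beta)$, and suppose that
$$\max\{d_k/M,\ M/s_k\}\ge T\quad\text{for every }k.\tag{3}$$
Put $I=\{k:s_k\le M\}$ and
$$\bar\mu^2=\frac1{N_I}\,\Lambda_{[K]\setminus I}\Big(\tfrac12\big(z(\alpha e^{-H_I})+z(\beta)\big)^2\Big).\tag{4}$$
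Then
$$(1-\varepsilon)\,\bar\mu\le\mu^*(\alpha,\beta)\le(1+\varepsilon)\,\bar\mu .$$
When $\alpha=\beta=\eta/2$, the same bounds hold for $\mu^*(\eta)$.

If $d_k/s_k\ge T^2$ for all $k$, then (3) holds at all error levels simultaneously. If the levels are fixed, it holds for all sparsities once the dimensions are large.

The next result needs no such condition.

**Theorem 2.** There is a universal constant $C$ such that the following hold for all orders, dimensions and sparsities, all $\alpha,\beta\in(0,1/2]$ and all $\varepsilon\in(0,1]$.

1. $\mu^*(\alpha,\beta)^2\le(1+\varepsilon)\,\Lambda\big(\log(1/\alpha)\vee C\varepsilon^{-2}\log(1/\beta)\big)$.
2. If $z(\alpha)+z(\beta)\ge CK\varepsilon^{-3}$, then $\mu^*(\alpha,\beta)^2\ge(1-\varepsilon)\,\Lambda\big(\frac12(z(\alpha)+z(\beta))^2\big)$.
3. If $\alpha,\beta\le\alpha_0<1/2$, then $\mu^*(\alpha,\beta)^2\asymp\Lambda(\log(1/\alpha\beta))$, with constants depending only on $K$ and $\alpha_0$.

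In particular, for fixed $K$ we have $\mu^*(\alpha,\beta)^2\sim\Lambda(\log(1/\alpha))$ whenever $\log(1/\beta)=o(\log(1/\alpha))$.

For sparse boxes, (2) has a closed form. With $y=\log(s_k/x)$, define
$$g_k(x)=\begin{cases}\log(1+2x/m_k)&\text{if }y>\ell_k/3,\\[2pt] 2\big(\sqrt{\ell_k+y}-\sqrt y\,\big)^2&\text{if }0\le y\le\ell_k/3,\\[2pt] 2\ell_k+2x/s_k&\text{if }y<0.\end{cases}$$

**Proposition 1.** Fix $U\ne\emptyset$. As $\max_{k\in U}p_k\to0$, uniformly in $x>0$,
$$\Lambda_U(x)\sim\min_{k\in U}\ \min_{V\subset U\setminus\{k\}}\ \frac{g_k(x+H_V)}{N_V\prod_{j\in U\setminus(V\cup\{k\})}m_j}.$$

These results rest on the following description of the divergence. Let $P_\lambda$ be the law of $\mathbf Y$ when the mean equals $\sqrt\lambda$ on a uniformly chosen box. Let $L_\lambda=dP_\lambda/d\mathbb P_0$ and $F(\lambda)=\mathrm{KL}(P_\lambda\|\mathbb P_0)$. The inverse of $\Lambda$ is the convex function
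$$\Gamma(\lambda)=\max_{q_k\in[m_k,s_k]}\Big\{\frac\lambda2\prod_kq_k-\sum_kJ_k(q_k)\Big\}.$$

**Proposition 2.** There is a universal $C$ such that, for all $\lambda>0$ and $\varepsilon\in(0,1]$,
$$\Gamma(\lambda)\le F(\lambda)\le\Gamma\big((1+\varepsilon)\lambda\big)\vee CK^2\varepsilon^{-6}.$$

## 3 Upper bounds

Our tests use two operations.

*Summing* along mode $k$ and dividing by $\sqrt{d_k}$ removes that mode. It preserves the noise law and multiplies $\mu^2$ by $m_k$.

*Scanning* the modes in $I$ forms, for each box $\sigma$ in those modes, the array
$$\mathbf Y^\sigma=|\sigma|^{-1/2}\sum_{i\in\sigma}\mathbf Y_{i,\cdot}\,.$$
For the true $\sigma$, this is an instance of the *reduced problem* on the modes $U=[K]\setminus I$, with squared signal $\mu^2N_I$. If $U=\emptyset$, the reduced problem is a single Gaussian observation. Write $\mu_U^*$ for its separation. A Bonferroni correction gives
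$$\mu^*(\alpha,\beta)^2\le\mu_U^*(\alpha e^{-H_I},\beta)^2/N_I .\tag{5}$$

After scanning, we apply one of three tests:

- the linear test, which sums all remaining modes;
- a truncated exponential test, which sums all modes but one to obtain a vector $(y_i)$ and rejects for large $\sum_i(e^{\sqrt\gamma y_i}\wedge R)$;
- the likelihood ratio test of the uniform mixture, possibly after summing some modes.

**Proposition 3.** Fix $K$ and consider a sequence with $M\to\infty$, and with $s_k>M$ and $d_k/M\to\infty$ for all $k$. If $\alpha,\beta\le1/2$ and $\log(1/\alpha\beta)\asymp M$, then
$$\mu^*(\alpha,\beta)^2\le(1+o(1))\,\Lambda\big(\tfrac12(z(\alpha)+z(\beta))^2\big).$$

## 4 Comparison with existing results

### 4.1 Rates and balanced boxes

For $K=2$ and fixed $\eta$, Theorem 2(3) and (1) describe the same rate. The four terms of Proposition 1 correspond to the four aggregated tests of Knight and Chhor: choose one mode, and either sum or scan the other.

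Two familiar thresholds occur as special cases of (4). Put $A=\log(1/\eta)\to\infty$. Summing every mode gives $\mu^2\prod_km_k\sim8A$. Scanning every mode gives
$$\mu\sqrt{N_{[K]}}\sim\sqrt{2(A+H_{[K]})}+\sqrt{2A}.$$
At $\mu^2N_{[K]}=2(1+\delta)H_{[K]}$, this means $A\sim\delta^2H_{[K]}/(4(1+\delta))$. These are the two exponents of Goswami and Mukherjee. Other shapes have other exponents, as the next case shows.

### 4.2 Case $s_1=1$

Let $K=2$, $s_1=1$, $d_1\to\infty$ and $s_2=o(d_2)$. Theorem 1 and Proposition 1 give
$$\mu^*(\alpha,\beta)^2\sim\begin{cases}g_2\big(\frac12(z(\alpha/d_1)+z(\beta))^2\big)&\text{if }s_2>M,\\[3pt] \big(z(\alpha e^{-H_2}/d_1)+z(\beta)\big)^2/s_2&\text{if }s_2\le M.\end{cases}\tag{6}$$
This is the exact form of Table 1 of Knight and Chhor.

**Corollary 1.** In this setting, fix $\mu,\delta>0$ and put $b^2=s_2^2(e^{\mu^2}-1)/d_2$. If $b^2\ge(2+\delta)\log d_1$, then
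$$-\log\mathcal R^*(\mu)\sim\frac{(b^2-2\log d_1)^2}{8b^2}.$$

*Proof.* Call the right side $A$. It solves $\sqrt{2(A+\log d_1)}+\sqrt{2A}=b$, and $A\asymp b^2\asymp m_2=o(s_2)$. At $\eta=e^{-(1\pm\varepsilon)A}$, the first line of (6) applies, with the first branch of $g_2$. The two values of $\mu^*(\eta)$ therefore eventually lie on opposite sides of $\mu$. ∎

## 5 Discussion

Formula (4) shows how the two errors interact. If every side of the box exceeds $M$, they enter only through $z(\alpha)+z(\beta)$, as for a single Gaussian observation. The shorter sides are scanned, and their entropy is charged to the type I error alone.

We do not obtain the exact constant when some mode has $s_k\asymp d_k\asymp M$ and also $\log(1/\beta)\asymp M$. There we have only the rate of Theorem 2(3). Condition (3) cannot simply be dropped. For $K=1$, $d_1=2$ and $s_1=1$, the maximum test has type II error strictly below $\beta$ at $\bar\mu$, so $\mu^*<\bar\mu$. With two exceptional modes and $M\to\infty$, we expect the answer to involve the free energy of a bipartite spin glass. We have not addressed computation, adaptation with exact constants, or risks tending to one.

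# Supplementary material

We write $\lambda=\mu^2$ and speak of attainability at $\lambda$. We use the following standard facts.

**(G1)** Let $V\in\mathbb R^n$ be finitely supported and $y_i=\sqrt{a_i}V_i+Z_i$. The divergence of the law of $y$ from $N(0,I_n)$ is continuously differentiable and jointly convex in $a\in[0,\infty)^n$. Its $i$th partial derivative is $\frac12\mathbb E[\mathbb E(V_i|y)^2]$ (Guo, Shamai and Verdú, 2005; Payaró and Palomar, 2009).

**(G2)** $\operatorname{Var}f(Z)\le\mathbb E|\nabla f(Z)|^2$. If $\mathbb P(Z\in G)\ge1/2$, then $\mathbb P(\operatorname{dist}(Z,G)\ge u)\le e^{-u^2/2}$ for $u\ge0$.

**(G3)** If $f$ is convex, then $t\mapsto\Phi^{-1}(\mathbb P(f(Z)\le t))$ is concave (Ehrhard, 1983).

**(G4)** Let $\mathsf T_\rho f(y)=\mathbb Ef(\rho y+\sqrt{1-\rho^2}Z)$. Then $\|\mathsf T_\rho f\|_{1+r}\le\|f\|_{1+\rho^2r}$ in Gaussian norms (Nelson, 1973). Consequently $\|u^2\|_2\le3^j\|u\|_2^2$ for polynomials $u$ of degree at most $j$.

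The function $\log L_t$ is convex, increasing in each entry, and invariant under permutations within each mode. Hence the test $\{L_t>c\}$ has worst-case type II error at most $P_t(L_t\le c)$ whenever $\mu^2\ge t$. By the Neyman–Pearson lemma, attainability at $\lambda$ is therefore the same as attainability for $\mathbb P_0$ against $P_\lambda$, and $\mathcal R^*=\mathbb E_0(L_\lambda\wedge1)$.

Elementary bounds on $\Psi_k$ and $J_k$ are collected in Lemmas 6 and 7 of Appendix D.

## A Proof of lower bounds

### A.1 Proof of Proposition 2

Let $x_k$ be the indicator vector of a uniform $s_k$-subset of $[d_k]$, independently over $k$. Set
$$X=x_1\otimes\dots\otimes x_K,\qquad W_t=\log L_t(\sqrt tX+Z),\qquad D(t)=2tF'(t).$$
Since $F$ is convex and $F(0)=0$, the function $D$ is increasing and
$$2F(t)\le D(t)\le2F((1+\varepsilon)t)/\varepsilon .\tag{7}$$
By symmetry, the laws of $W_t$ and $|\nabla_ZW_t|$ given $X$ do not depend on $X$. Also $\nabla\log L_t=\sqrt t\,\mathbb E(X|\mathbf Y)$. So (G1) and (G2) give
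$$\mathbb EW_t=F(t),\qquad\operatorname{Var}W_t\le\mathbb E|\nabla_ZW_t|^2=D(t).\tag{8}$$

Let $X'=x_1'\otimes\dots\otimes x_K'$ be a draw from the posterior given $\sqrt tX+Z$. Put $R_k=\langle x_k,x_k'\rangle\ge0$, $R=\prod_kR_k=\langle X,X'\rangle$ and $q_k(t)=\mathbb ER_k$.

**Lemma 1.** For $\delta\in(0,1)$ and $t_-=(1-\delta)^2t$,
$$t\prod_kq_k(t)\ge D(t_-)-K\big(1+\sqrt{D(t)}\big)/\delta .$$

*Proof.* By the form of the posterior,
$$\mathbb E(e^{-\delta tR}\mid X,Z)=L_t(\sqrt{t_-}X+Z)\big/L_t(\sqrt tX+Z).$$
Since $\sqrt{t_-}X+Z$ has density $L_{t_-}$ with respect to $\mathbb P_0$, it follows that
$$\mathbb E\exp(W_t-W_{t_-}-\delta tR)=\mathbb E_0L_t=1 .$$
Thus $\mathbb E(W_t-W_{t_-}-\delta tR)_+\le1$. Moreover,
$$F(t)-F(t_-)=\int_{t_-}^t\frac{D(u)}{2u}\,du\ge\delta D(t_-).$$
The positive part of a centered variable has mean at most half its standard deviation. Hence (8) yields
$$\mathbb E\big(D(t_-)-tR\big)_+\le\big(1+\sqrt{D(t)}\big)/\delta .$$
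By Hölder's inequality and $u^{1/K}\ge u\wedge1$,
$$\Big(\frac{t\prod_kq_k(t)}{D(t_-)}\Big)^{1/K}\ge\mathbb E\Big(\frac{tR}{D(t_-)}\wedge1\Big)\ge1-\frac{1+\sqrt{D(t)}}{\delta D(t_-)} .$$
Bernoulli's inequality completes the proof. ∎

Now add independent observations $\sqrt{h_k}x_k+Z_k$, and let $F(t,h)$ be the divergence of all the data from pure noise. It is jointly convex by (G1), and $F(t,0)=F(t)$. Also $F(0,h)=\sum_k\widetilde\Psi_k(h_k)$, where $\widetilde\Psi_k$ is the divergence of the $k$th added observation.

*The lower bound on $F$.* At $t=0$ the $x_k$ are independent given the data. So, with $q_k=2\widetilde\Psi_k'(h_k)$, we have $2\partial_tF(0,h)=\prod_kq_k$. Evaluate the tangent plane at $(0,h)$ at the point $(\lambda,0)$, and use $\widetilde\Psi_k\ge\Psi_k$ from Lemma 7:
$$F(\lambda)\ge\frac\lambda2\prod_kq_k-\sum_k\Big(\frac{h_kq_k}2-\widetilde\Psi_k(h_k)\Big)\ge\frac\lambda2\prod_kq_k-\sum_kJ_k(q_k).$$
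As $h_k$ goes from $0$ to $\infty$, $q_k$ moves continuously from $m_k$ to $s_k$. Hence $F\ge\Gamma$.

*The upper bound on $F$.* We may assume $F(\lambda)\ge CK^2\varepsilon^{-6}$. Put $\delta(t)=8K/(\varepsilon\sqrt{D(t)})$. By (7), $\delta(\lambda)\le\varepsilon^2/32$ when $C$ is large. We claim that some $t\in[\lambda,(1+\varepsilon)\lambda]$ satisfies
$$D\big((1-\delta(t))^2t\big)\ge(1-\varepsilon/4)D(t).\tag{9}$$

Suppose not. Set $t_0=(1+\varepsilon)\lambda$ and $t_{j+1}=(1-\delta(t_j))^2t_j$, and stop at the first $n$ with $t_n<\lambda$. This $n$ is finite because $\delta(t_j)\ge\delta(t_0)$. The failure of (9) gives $\delta(t_j)\le(1-\varepsilon/8)^{n-1-j}\delta(\lambda)$ for $j<n$. Thus $\sum_{j<n}\delta(t_j)\le\varepsilon/4$, and $t_n\ge(1-\varepsilon/2)t_0\ge\lambda$. This contradiction proves the claim.

For $t$ satisfying (9), Lemma 1 gives
$$t\prod_kq_k(t)\ge(1-\varepsilon/2)D(t)\ge D(t)/(1+\varepsilon).$$
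We have $2\partial_{h_k}F(t,0)=q_k(t)$. Evaluating the tangent plane at $(t,0)$ at the points $(0,h)$ therefore gives
$$F(\lambda)\le F(t)\le\frac{D(t)}2-\sum_k\sup_{h\ge0}\Big\{\frac{hq_k(t)}2-\widetilde\Psi_k(h)\Big\}.$$
By Lemma 7 with $\varepsilon/K$ in place of $\varepsilon$, the $k$th supremum is at least $J_k(q_k')-C'\log(2K/\varepsilon)$, where $q_k'=m_k\vee\big(q_k(t)/(1+\varepsilon/K)\big)$. Therefore
$$F(\lambda)\le\Gamma(e^{3\varepsilon}\lambda)+C'K\log(2K/\varepsilon).$$
The last term is at most $\varepsilon F(\lambda)/2$ when $C$ is large. So $F(\lambda)\le(1+\varepsilon)\Gamma(e^{3\varepsilon}\lambda)\le\Gamma(e^{4\varepsilon}\lambda)$. Rescaling $\varepsilon$ finishes the proof. ∎

### A.2 Trading the two errors

We represent a convex function of a Gaussian vector, in law, as a convex function of one Gaussian variable. This use of (G3) follows Paouris and Valettas (2018).

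**Lemma 2.** If $(\Phi(-u),\Phi(-v))$ is attainable at $\lambda$, then so is $(\Phi(-u-c),\Phi(-v+c))$ for every $c\ge0$.

*Proof.* The function $\log L_\lambda$ is continuous, convex and onto $\mathbb R$. By (G3), $\log L_\lambda=h(G)$, where $h$ is a convex increasing bijection of $\mathbb R$ and $G$ is standard normal under $\mathbb P_0$. Under $P_\lambda$, $G$ has density $f=e^h\varphi$. The least type II error at level $\Phi(-u)$ is $\int_{-\infty}^uf$, which we write as $\Phi(\theta(u))$. It suffices to prove $\theta'\le1$, that is, $f(u)\le\varphi(\theta(u))$.

Let $a$ be a subgradient of $h$ at $u$, and let $\kappa=f(u)/\varphi(u-a)$. Then $f(w)\ge\kappa\varphi(w-a)$ for all $w$. Hence $\kappa\le1$, and
$$\Phi(\theta(u))=\kappa\Phi(u-a)+(1-\kappa)r\quad\text{for some }r\in[0,1].$$
The function $\varphi\circ\Phi^{-1}$ is concave and nonnegative. So $\varphi(\theta(u))\ge\kappa\varphi(u-a)=f(u)$. ∎

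*Proof of Theorem 2(2).* Let $x=\frac12(z(\alpha)+z(\beta))^2$ and $\lambda=\Lambda(x)/(1+\varepsilon)^2$. If $(\alpha,\beta)$ were attainable at $\lambda$, then Lemma 2 with $c=z(\beta)$ would make $(e^{-x},1/2)$ attainable.

Proposition 2 gives $F((1+\varepsilon)\lambda)\le x$. Hence $F(\lambda)\le(1-\varepsilon/2)x$ and $D(\lambda)\le2x/\varepsilon$. By (8), a test of level $e^{-x}$ has power against $P_\lambda$ at most
$$\mathbb P\big(W_\lambda>(1-\varepsilon/4)x\big)+e^{-\varepsilon x/4}\le\frac{32}{\varepsilon^3x}+e^{-\varepsilon x/4}<\frac12 .$$
Thus $\mu^*(\alpha,\beta)^2\ge\lambda$, and we rescale $\varepsilon$. ∎

### A.3 A converse to the Bonferroni bound

The next proof conditions on the planted box and sorts the other boxes by their overlap with it, as in Mossel, Niles-Weed, Sun and Zadik (2022).

**Lemma 3.** Let $I\subset[K]$, $n=\sum_{k\in I}s_k$, $a>0$ and $r\in(0,1]$. Suppose that $(e^{-A},\beta)$ is attainable at $\lambda$, and that
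$$\kappa:=(a-H_I)_++ra+2n/r+1<A .$$
Then $\big(e^{-a},\ \beta/(1-\kappa/A)\big)$ is attainable in the reduced problem at $\lambda N_I$.

*Proof.* Let $L^\circ$ be the likelihood ratio of the reduced problem. Choose $c>0$ with $\mathbb E_0(1\wedge L^\circ/c)=e^{-a}$. Put
$$f=e^a(1\wedge L^\circ/c),\qquad\beta^\circ=ce^{-a}=\mathbb E_0(L^\circ\wedge c).$$
The test $\{L^\circ>c\}$ attains $(e^{-a},\beta^\circ)$. The function $f$ is a density bounded by $e^a$, and $L^\circ\ge\beta^\circ f$.

Let $\bar f$ be the average of $f(\mathbf Y^\sigma)$ over $\sigma$, and let $\bar P=\bar f\,\mathbb P_0$. Since $L_\lambda$ is the average of $L^\circ(\mathbf Y^\sigma)$, we have $P_\lambda\ge\beta^\circ\bar P$. For a test $\Delta$ attaining $(e^{-A},\beta)$, data processing then gives
$$\beta\ge\beta^\circ\bar P(\Delta=0)\ge\beta^\circ\Big(1-\frac{\mathrm{KL}(\bar P\|\mathbb P_0)+\log2}{A}\Big).$$
It remains to show that $\mathrm{KL}(\bar P\|\mathbb P_0)\le\kappa-1$.

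Fix $\sigma$, and let $\mathbb E_\sigma$ denote expectation under $f(\mathbf Y^\sigma)\mathbb P_0$. By symmetry, the divergence equals $\mathbb E_\sigma\log\bar f$. For another box $\sigma'$, put $\tau=\sigma\cap\sigma'$ and $\rho=|\tau|/N_I$. Given the slices indexed by $\sigma$, the mean of $f(\mathbf Y^{\sigma'})$ is
$$f_\tau=\mathsf T_{\sqrt\rho}f(\mathbf Y^\tau),\qquad\text{with }f_\emptyset=1 .$$
Under $\mathbb E_\sigma$, the array $\mathbf Y^\tau$ itself has density $\mathsf T_{\sqrt\rho}f$. So (G4) gives
$$\mathbb E_\sigma f_\tau^r=\|\mathsf T_{\sqrt\rho}f\|_{1+r}^{1+r}\le\|f\|_{1+\rho r}^{1+r}\le e^{a\rho r(1+r)}.$$

There are at most $2^n$ possible sets $\tau$. Let $w_\tau$ be the proportion of $\sigma'$ that give $\tau$. If $\tau=\prod_k\tau_k\ne\emptyset$, then $|\tau_k|\ge\rho s_k$, so
$$w_\tau\le\prod_{k\in I}p_k^{|\tau_k|}\le e^{-\rho(H_I-n)}.$$
The last bound also holds for $\tau=\emptyset$. By Jensen's inequality and the subadditivity of $u\mapsto u^r$,
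$$\mathbb E_\sigma\log\bar f\le\mathbb E_\sigma\log\sum_\tau w_\tau f_\tau\le\frac1r\log\sum_\tau w_\tau^r\,\mathbb E_\sigma f_\tau^r\le\frac nr+\big((1+r)a-H_I+n\big)_+\le\kappa-1 .\qquad∎$$

## B Proof of upper bounds

### B.1 Proof of Theorem 2(1) and (3)

Let $x=\log(1/\alpha)\vee C\varepsilon^{-2}\log(1/\beta)$ and $\lambda=\Lambda((1+\varepsilon)x)$. By Proposition 2, $F(\lambda)\ge(1+\varepsilon)x$. Hence
$$\int_\lambda^{(1+\varepsilon)\lambda}\frac{D(t)}{(F(t)-x)^2}\,\frac{dt}{2t}\le\frac1{F(\lambda)-x}\le\frac1{\varepsilon x}.$$
So some $t$ in this interval has
$$u:=\frac{F(t)-x}{\sqrt{D(t)}}\ge\frac{\varepsilon\sqrt x}2 .$$

The test $\{\log L_t>x\}$ has level $e^{-x}\le\alpha$ by Markov's inequality. For its power we use Talagrand's convexity argument for lower tails. Fix $X$, and let $G$ be the set of $Z$ on which
$$W_t\ge F(t)-2\sqrt{D(t)}\qquad\text{and}\qquad|\nabla_ZW_t|\le2\sqrt{D(t)} .$$
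By (8), $\mathbb P(G)\ge1/2$. Since $W_t$ is convex in $Z$, the event $W_t\le x$ forces $\operatorname{dist}(Z,G)\ge(u-2)/2$. By (G2), this has probability at most $e^{-(u-2)^2/8}\le\beta$ when $C$ is large. Thus $\mu^*(\alpha,\beta)^2\le t\le(1+\varepsilon)^2\Lambda(x)$. Rescaling $\varepsilon$ proves part 1.

The upper bound of part 3 follows, and part 2 gives its lower bound when $\log(1/\alpha\beta)$ is large. When this logarithm is bounded, note that Proposition 2 and convexity give $F(c\Lambda(1)/2)\le cCK^2$ for $c\le1$. For small $c$, Pinsker's inequality shows that the two errors then sum to more than $2\alpha_0$. ∎

### B.2 Proof of Proposition 3

Put $A=\log(1/\alpha)$, $B=\log(1/\beta)$ and $x=\frac12(z(\alpha)+z(\beta))^2$. Then $x\sim(\sqrt A+\sqrt B)^2\asymp M$. Let $q$ attain the minimum defining $\Lambda(x)$. We may pass to a subsequence along which the ratios below converge in $[0,\infty]$.

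If $\sum_kJ_k(q_k)/M\to\infty$, then $\Lambda(CM)\le(1+o(1))\Lambda(x)$ for every fixed $C$. Theorem 2(1) then gives the result.

Assume from now on that $\sum_kJ_k(q_k)=O(M)$. By (13), each mode with $m_k/M\to\infty$ has $q_k\sim m_k$. Call the other modes *light*. A light mode has $p_k^2=m_k/d_k\to0$. It also has $q_k=o(s_k)$, by the lower bound in (12) and $M<s_k$.

Suppose two modes were light. Multiply both of their $q_k$ by a large constant $\omega$. By (14), the objective in (2) is multiplied by at most $C\omega\log\omega/\omega^2<1$. This contradicts minimality, so at most one mode is light.

If no mode is light, then $\Lambda(x)\ge(1-o(1))\,2x/\prod_km_k$. The linear test attains $(\alpha,\beta)$ at exactly $2x/\prod_km_k$.

If mode $k$ is light, then by (11),
$$\Lambda(x)\ge(1-o(1))\,\Psi_k^{-1}(x)\Big/\prod_{j\ne k}m_j .$$
Summing the other modes reduces the claim to $K=1$, and we drop the index $k$.

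*Case $m=o(M)$.* Here $x/m\to\infty$ and $x=O(s)$. The formula for $g$ then gives $g(CM)\sim g(x)$ for every fixed $C$. The result follows from Lemma 6(c) and Theorem 2(1).

*Case $m\asymp M$.* Lemma 6(a) gives $\Psi^{-1}(x)\ge\log(1+2x/m)$. Fix $\varepsilon>0$ and let $\gamma=(1+\varepsilon)\lim\log(1+2x/m)$. Let $f$ be the function $y\mapsto e^{\sqrt\gamma y}\wedge R$, standardized under $N(0,1)$, and put $\theta=\mathbb Ef(\sqrt\gamma+Z)$. As $R\to\infty$, $\theta^2\to e^\gamma-1$. We may therefore fix $R$ so that eventually $m\theta^2\ge(2+\varepsilon)x$.

The statistic $d^{-1/2}\sum_if(y_i)$ has mean $0$ and variance $1$ under the null. When the nonzero means equal $\sqrt\gamma$, it has mean $\sqrt m\,\theta$ and variance $1+o(1)$, because $p\to0$. Since $M=o(d)$, Bernstein's inequality bounds its one-sided deviations at probabilities $\alpha$ and $\beta$ by $\sqrt{2A}+o(\sqrt M)$ and $\sqrt{2B}+o(\sqrt M)$. The sum of these is eventually below $\sqrt m\,\theta$. As $f$ is nondecreasing, $(\alpha,\beta)$ is attainable at $\gamma$. ∎

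## C Proof of Theorem 1

### C.1 The likelihood ratio when the divergence is bounded

For a finitely supported random vector $V$, let $L_t^V$ be the density of $\sqrt tV+Z$ with respect to the law of $Z$. In this subsection primes denote independent copies.

**Lemma 4.** Fix $\tau>1$, and consider a sequence of pairs $V,W$ of independent, finitely supported vectors. Suppose that $\mathbb E_0[L_\tau^V\log L_\tau^V]$ is bounded and that $\|L_\tau^W\|_r$ is bounded for each $r<\infty$. Suppose also that, for each $j\ge1$,
$$\mathbb E\langle V,V'\rangle^j-2\mathbb E\langle V,W\rangle^j+\mathbb E\langle W,W'\rangle^j\to0 .$$
Then $\mathbb E_0|L_1^V-L_1^W|\to0$.

*Proof.* Let $g=L_\tau^V-L_\tau^W$. The squared norm of its Hermite component of degree $j$ is $\tau^j/j!$ times the displayed expression. This is the usual low-degree expansion (Kunisky, Wein and Bandeira, 2022).

Put $\rho=\tau^{-1/2}$ and $f=\operatorname{sign}(\mathsf T_\rho g)$. Since $\mathsf T_\rho g=L_1^V-L_1^W$, we must bound $\mathbb E_0[g\,\mathsf T_\rho f]$. Fix $j$ and write $\mathsf T_\rho f=u+v$, where $u$ is the part of degree at most $j$. Then
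$$\|u\|_{1+\tau}\le1,\qquad\|u^2\|_2\le3^j,\qquad\|v\|_2\le\rho^j,\qquad v^2\le2+2u^2,$$
where the first two bounds use (G4).

It follows that $\mathbb E_0[gu]\to0$ and $\mathbb E_0[gu^2]\to0$. Hölder's inequality gives $\mathbb E_0[L_\tau^Wu^2]\le C$, with $C$ independent of $j$. Hence $\mathbb E_0[L_\tau^Vv^2]\le C+o(1)$.

The bounded divergence gives $\mathbb E_0[L_\tau^V;\,L_\tau^V>R]\le C/\log R$ for $R>1$. Split according to whether $L_\tau^V\le R$, and apply the Cauchy–Schwarz inequality to each part. This gives
$$\limsup|\mathbb E_0[gv]|\le(R+C)\rho^j+C/\sqrt{\log R}.$$
Let $j\to\infty$ and then $R\to\infty$. ∎

**Lemma 5.** Fix $K$ and $\varepsilon>0$. Suppose that $\min_kd_k\to\infty$ and that $\Gamma((1+\varepsilon)\lambda)$ is bounded. Every subsequence has a further subsequence along which, for some $b\ge0$, we have $\Gamma(\lambda)\to b^2/2$ and $\log L_\lambda\Rightarrow N(-b^2/2,b^2)$ under $\mathbb P_0$.

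*Proof.* Let $\tau=\sqrt{1+\varepsilon}$. By Proposition 2, $F(\tau\lambda)$ is bounded. We apply Lemma 4 with $V=\sqrt\lambda X$.

The overlap $O_k$ of two independent uniform $s_k$-subsets has mean $m_k$, and its $j$th factorial moment is at most $m_k^j$. Hence $\mathbb EO_k^j\le C_j(m_k\vee m_k^j)$, and $\mathbb EO_k^j\sim m_k^j$ if $m_k\to\infty$.

We may assume that $m_1\le\dots\le m_K$ converge in $[0,\infty]$. We may also assume that $v=\lambda\prod_km_k$, which is at most $2\Gamma(\lambda)$, converges.

*Case 1: $m_1\to0$.* Put $w=\prod_k(m_k\wedge1)\to0$ and $\tilde\lambda=\lambda\prod_k(m_k\vee1)$. Sum the modes with $m_k\ge1$. The divergence from a product measure is at least the sum of the marginal divergences. Apply Lemma 6(a) to the resulting array, viewed as a vector, and use $\Psi(\gamma)\ge\gamma Q(\gamma/2)/4$. This gives
$$F(\lambda)\ge\tfrac1{16}\tilde\lambda\,\big(1\wedge we^{\tilde\lambda/4}\big).$$
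Hence $\tilde\lambda=O(\log(1/w))$, and $\mathbb E\langle V,V'\rangle^j\le C_j\tilde\lambda^jw\to0$. Lemma 4 with $W=0$ gives the limit law with $b=0$.

*Case 2: $m_1\ge c$ and $v\to0$.* Now $\mathbb E\langle V,V'\rangle^j\le C_jv^j\to0$, and the same conclusion holds.

*Case 3: $m_1\ge c$ and $v\ge c$.* If $K\ge2$, then $m_2\to\infty$. Otherwise $p_1,p_2\to0$, and for any fixed $\omega$ we could take $q_k=\omega m_k$ for $k=1,2$ and $q_k=m_k$ for $k>2$. By (12), this would give
$$\Gamma(\lambda)\ge\omega^2v/2-(m_1+m_2)\,\omega\log(4\omega),$$
which is unbounded in $\omega$.

Let $\gamma=v/m_1$, which is bounded. Take
$$W=\sqrt\lambda\,\xi\otimes p_2\mathbf 1\otimes\dots\otimes p_K\mathbf 1,$$
where $\xi$ has i.i.d. Bernoulli$(p_1)$ entries. Up to factors $1+o(1)$, the three moments in Lemma 4 are the $j$th moments of $\gamma O_1$, $\gamma\,\mathrm{Bin}(s_1,p_1)$ and $\gamma\,\mathrm{Bin}(d_1,p_1^2)$. If $m_1\to\infty$, all three equal $v^j+o(1)$. Otherwise all three tend to the same scaled Poisson moment.

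Furthermore, $L_t^W=\prod_{i\le d_1}(1+\zeta_i)$ with $\zeta_i=p_1(e^{\sqrt{t\gamma}y_i-t\gamma/2}-1)$, where the $y_i$ are i.i.d. standard normal under $\mathbb P_0$. The $\zeta_i$ are centered, and $\mathbb E|\zeta_i|^j\le C_jd_1^{-j/2}$ for $t\le\tau$. So every moment of $L_\tau^W$ is bounded. Lyapunov's theorem and a Taylor expansion give $\log L_1^W\Rightarrow N(-b^2/2,b^2)$, where $b^2=\lim m_1(e^\gamma-1)$. Lemma 4 transfers this limit to $L_\lambda$. By Fatou's lemma, we also have
$$\Gamma(\lambda)\ge\Psi_1(\gamma)=\mathbb E_0[L_1^W\log L_1^W]\ge b^2/2-o(1).$$

In all three cases, Le Cam's third lemma gives $\log L_\lambda\Rightarrow N(b^2/2,b^2)$ under $P_\lambda$. Its second moments are bounded by (7) and (8). Hence $\Gamma(\lambda)\le F(\lambda)\to b^2/2$, which completes the proof. ∎

### C.2 Completion of the proof

It suffices to prove $\mu^*\sim\bar\mu$ along any sequence satisfying (3) with $T\to\infty$. We pass to a subsequence on which $I$ is fixed and the ratios below converge in $[0,\infty]$. Write $U=[K]\setminus I$, $A=\log(1/\alpha)$ and $B=\log(1/\beta)$. Let $x$ be the argument of $\Lambda_U$ in (4).

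Each $k\in U$ has $s_k>M$ and $d_k/M\to\infty$. Each $k\in I$ has $p_k\to0$ or $d_k=o(M)$. In either case, for $k\in I$ and fixed $\delta>0$, Lemma 6 gives $\Psi_k^{-1}(y)\sim2(y+H_k)/s_k$ uniformly in $y\ge\delta M$. Using (11), we minimize (2) over the modes of $I$ one at a time and obtain
$$\Lambda(y)\sim\Lambda_U(y+H_I)/N_I\qquad\text{uniformly in }y\ge\delta M.\tag{10}$$

**Case 1: $M$ is bounded.** Let $x_0=\frac12(z(\alpha)+z(\beta))^2$, which is bounded away from $0$ and $\infty$. All $d_k$ tend to infinity. Under the limit law of Lemma 5, the least type II error at level $\alpha$ is $\Phi(z(\alpha)-b)+o(1)$, and $\mathcal R^*\to2\Phi(-b/2)$.

At $\lambda=\Lambda(x_0)/(1+\varepsilon)$, Lemma 5 applies and $\Gamma(\lambda)\le x_0/(1+\varepsilon)$. So the required errors are eventually unattainable.

At $\lambda=(1+\varepsilon)\Lambda(x_0)$ we have $\Gamma(\lambda)\ge(1+\varepsilon)x_0$. If $\Gamma((1+\varepsilon)\lambda)$ is bounded, Lemma 5 shows that the errors are attainable at $\lambda$. If it tends to infinity, Theorem 2(1) shows that they are attainable at $(1+\varepsilon)^2\lambda$.

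Hence $(\mu^*)^2\sim\Lambda(x_0)$, for both definitions of $\mu^*$. If $I=\emptyset$, this is the claim. Otherwise $H_I\to\infty$, so $x\sim x_0+H_I$, and (10) gives the claim.

In the remaining cases $M\to\infty$. Since $z(e^{-u})=\sqrt{2u}+O(1)$ for $u\ge\log2$,
$$x\sim\big(\sqrt{A+H_I}+\sqrt B\big)^2 .$$

**Case 2: $M\to\infty$ and $H_I/M\to\infty$.** Here $x\sim H_I$. By (10), $\Lambda(y)\sim\bar\mu^2$ whenever $y\asymp M$. Parts 1 and 2 of Theorem 2 give the claim.

**Case 3: $M\to\infty$ and $H_I=O(M)$.** The upper bound follows from (5) and Proposition 3, applied to the reduced problem. For $U=\emptyset$ it is immediate from (5).

If $B=o(M)$, then $x\sim A+H_I$, and the lower bound follows from Theorem 2(2) and (10).

Suppose then that $B\asymp M$, and let $(\alpha,\beta)$ be attainable at $\lambda$. Fix a small $\delta>0$. By Lemma 2, a pair $(e^{-A_1},e^{-B_1})$ is attainable at $\lambda$, where
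$$\sqrt{A_1}=\sqrt A+\sqrt{\delta M}+O(1),\qquad\sqrt{B_1}=\sqrt B-\sqrt{\delta M}+O(1).$$
Both $A_1$ and $B_1$ are of order $M$.

We have $n=\sum_{k\in I}s_k=o(M)$. Indeed, each $k\in I$ has either $d_k=o(M)$, or $s_k\le H_k/\ell_k$ with $\ell_k\to\infty$. Apply Lemma 3 to $(e^{-A_1},e^{-B_1})$ with $a=H_I+(1-\delta)A_1$ and $r=\sqrt{(n+1)/M}$. Then $\kappa=(1-\delta)A_1+o(M)$. So the reduced problem eventually attains $(e^{-a},2e^{-B_1}/\delta)$ at $\lambda N_I$.

Now apply Theorem 2(2) to the reduced problem, regarding a single observation as the case $K=d_1=s_1=1$. It gives
$$\lambda N_I\ge(1-o(1))\,\Lambda_U\big((\sqrt a+\sqrt{B_1})^2\big)\ge\big(1-O(\sqrt\delta)-o(1)\big)\Lambda_U(x).$$
Letting $\delta\to0$ proves the lower bound.

It remains to treat $\mu^*(\eta)$ in Cases 2 and 3. We have $\mu^*(\eta,\eta)\le\mu^*(\eta)\le\mu^*(\eta/3,\eta/3)$. The arguments above are unchanged if $A$ and $B$ move by $O(1)$ while $M$ and $I$ are kept fixed. So both bounds are equivalent to $\bar\mu$. ∎

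## D Additional technical lemmas

We drop the index of the mode and put $Q=2\Psi'$.

**Lemma 6.**

(a) The function $Q$ is nondecreasing, with $Q(0)=m$ and $Q(\infty)=s$, and
$$\tfrac14\big(s\wedge me^{\gamma/2}\big)\le Q(\gamma)\le\frac{me^\gamma}{1-p+pe^\gamma}\le me^\gamma .$$
Moreover,
$$\Psi^{-1}(x)=\min_{q\in[m,s]}2(x+J(q))/q.\tag{11}$$

(b) The function $J$ vanishes on $[0,m]$ and is continuous on $[0,s]$. We have $0\le s\gamma/2-\Psi(\gamma)\le J(s)\le s(\ell+1)$. For $q\in[m,s]$, $\delta\in(0,1]$ and $\omega\ge2$,
$$J(q)\ge\tfrac12\big(q\log(q/m)-q+m\big),\qquad J(q)\le q\log(4q/m)\ \text{ if }q\le s/4,\tag{12}$$
$$J(q)\ge\delta^2m/6\quad\text{if }q\ge(1+\delta)m,\tag{13}$$
$$J(\omega q)\le C\,\omega\log\omega\,\big(J(q)+m\big)\quad\text{if }\omega q\le s/4.\tag{14}$$

(c) As $p\to0$, $\Psi^{-1}(x)\sim g(x)$ uniformly in $x>0$. Also $\Psi(2r\ell)=o(s)$ for each fixed $r\in(0,1)$.

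*Proof.* (a) By (G1), $\Psi$ is convex and
$$Q(\gamma)=s\,\mathbb E\frac{pe^{\gamma/2+\sqrt\gamma Z}}{1-p+pe^{\gamma/2+\sqrt\gamma Z}} .\tag{15}$$
Restricting to $Z\ge0$ gives the lower bound, and Jensen's inequality gives the upper bound. Convex duality gives $\Psi(\gamma)=\max_{q\in[m,s]}\{\gamma q/2-J(q)\}$, which implies (11).

(b) The quantity $s\gamma/2-\Psi(\gamma)$ is $d$ times the mutual information between a Bernoulli$(p)$ variable and its noisy observation. It is therefore at most $s(\ell+1)$. So $J$ is finite, convex and lower semicontinuous on $[0,s]$, hence continuous. It vanishes on $[0,m]$ because $Q\ge m$.

The first bound in (12) follows from $\Psi(\gamma)\le m(e^\gamma-1)/2$. For the second, (a) gives $Q(\gamma)\ge q$ at $\gamma=2\log(4q/m)$. The supremum defining $J(q)$ is thus attained at or below this point. Bounds (13) and (14) follow from (12), using $u\log(4u)\le C(u\log u-u+2)$ for $u\ge1$.

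(c) By (15), $Q(\gamma)/s\asymp\mathbb E\big(1\wedge e^{\gamma/2+\sqrt\gamma Z-\ell}\big)$. For fixed $r\in(0,1]$, Laplace's method gives $Q(2r\ell)=se^{-(\kappa(r)+o(1))\ell}$, where
$$\kappa(r)=\min_w\big\{w^2+(1-r-2w\sqrt r)_+\big\}=\begin{cases}1-2r,&r\le1/3,\\ (1-r)^2/(4r),&r\ge1/3.\end{cases}$$
Since $Q$ is monotone and $\kappa$ is continuous, $\Psi(2r\ell)$ satisfies the same estimate. This proves the last assertion of (c).

For the first assertion, take a sequence along which $\log(s/x)/\ell\to c\in[-\infty,\infty]$.

- If $0<c<1$, then $\Psi^{-1}(x)\sim2\kappa^{-1}(c)\ell\sim g(x)$.
- If $c\le0$, then $\Psi(2r\ell)=o(x)$ for every $r<1$. As $Q\le s$, we get $\Psi^{-1}(x)\ge2r\ell+(2-o(1))x/s$. Part (b) gives $\Psi^{-1}(x)\le2(\ell+1)+2x/s$. In this range $g(x)\sim2\ell+2x/s$.
- If $c\ge1$, then $g(x)=\log(1+2x/m)=o(\ell)$. A Gaussian change of measure in (15) gives
$$Q(\gamma)=me^\gamma\,\mathbb E\big[(1-p+pe^{3\gamma/2+\sqrt\gamma Z})^{-1}\big]\sim me^\gamma$$
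uniformly for $\gamma\le\ell/2$. So $\Psi(\gamma)\sim m(e^\gamma-1)/2$ on that range, and inversion gives the claim. ∎

**Lemma 7.** Let $\widetilde\Psi(\gamma)$ be the divergence from pure noise of $\sqrt\gamma\,\mathbf 1_S+Z$, where $S$ is a uniform $s$-subset of $[d]$. There is a universal $C$ such that, for $\varepsilon\in(0,1]$,
$$\Psi(\gamma)\le\widetilde\Psi(\gamma)\le\Psi((1+\varepsilon)\gamma)+C\log(2/\varepsilon).$$

*Proof.* The case $s=d$ is trivial. Otherwise let $\xi$ have i.i.d. Bernoulli$(p)$ entries, let $y=\sqrt\gamma\xi+Z$, and let $\xi'$ be a posterior draw. Write $N$ and $N'$ for the sums of $\xi$ and $\xi'$.

Let $P$ be the law of $y$, and $\widetilde P$ its law given $N=s$. Then $P$ is the product of the marginals of $\widetilde P$. Hence
$$0\le\widetilde\Psi(\gamma)-\Psi(\gamma)=\mathrm{KL}(\widetilde P\|P)\le\log\mathbb E_P\Big(\frac{d\widetilde P}{dP}\Big)^2=\log\frac{\mathbb P(N'=s\mid N=s)}{\mathbb P(N=s)} .$$

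Put $v=s(1-p)$. The correlation of $\xi_1$ and $\xi_1'$ is $r=(Q(\gamma)-m)/v$, and Lemma 6(a) gives $r\le e^\gamma-1$. Given any $\xi$ with $N=s$, the variable $N'$ is a sum of independent Bernoulli variables with variance $v(1-r^2)$.

Such a sum with variance $\sigma^2$ has largest atom of order $(1+\sigma^2)^{-1/2}$, by Chebyshev's inequality and Fourier inversion. Since $s$ is a most likely value of $N$,
$$\widetilde\Psi(\gamma)-\Psi(\gamma)\le C+\frac12\log\frac{1+v}{1+v(1-r^2)} .$$
This is bounded if $r\le1/2$. If $r>1/2$, then $\gamma\ge\log(3/2)$ and $v\le2Q(\gamma)\le5\gamma Q(\gamma)$. The right side is then at most $C+\frac12\log(5/\varepsilon)+\varepsilon\gamma Q(\gamma)/2$. Finally, $\varepsilon\gamma Q(\gamma)/2\le\Psi((1+\varepsilon)\gamma)-\Psi(\gamma)$ by convexity. ∎

*Proof of Proposition 1.* By Lemma 6(b) and (c), $J_k(q)\sim q\ell_k$ uniformly for $q\in[cs_k,s_k]$, for each fixed $c>0$. In particular $J_k(s_k)\sim H_k$.

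For the upper bound, take $q_j=s_j$ for $j\in V$ and $q_j=m_j$ for the other $j\ne k$. Then optimize over $q_k$ using (11) and Lemma 6(c).

For the lower bound, let $q$ minimize (2). Fix $\delta\in(0,1)$ and a large $\omega=\omega(\delta)$. Call a mode *intermediate* if $(1+\delta)m_k\le q_k\le s_k/(4\omega)$. By (13) and (14), such a mode has $J_k(\omega q_k)\le C_\delta\,\omega\log\omega\,J_k(q_k)$. If two modes were intermediate, multiplying both $q_k$ by $\omega$ would lower the objective. So there is a mode $k$ such that no $j\ne k$ is intermediate.

For $j\ne k$, replace $q_j$ by $m_j$ if $q_j<(1+\delta)m_j$, and by $s_j$ otherwise. A replacement of the first kind raises the objective by a factor of at most $1+\delta$. One of the second kind raises it by a factor of at most $1+o(1)$, because $J_j(q_j)/q_j\sim J_j(s_j)/s_j$. Optimizing over $q_k$ now gives one of the stated terms, up to a factor $1+o(1)$. Let $\delta\to0$. ∎
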